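\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\U}{\mathcal{U}_v^{>0}}

\title[The value group of an $IPA$ real closed field]
{On the value group of an $IPA$ real closed field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, D'Aquino and Kuhlmann proved that a non-Archimedean real closed
field with an integer part satisfying Peano Arithmetic admits left
exponentiation, and that its value group is an exponential group in the
residue field. We give a short, self-contained proof. It uses the single
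homomorphism $x\mapsto -v(2^{\fl{x}})$ and one fact of linear algebra,
applied three times.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Real closed fields ($RCF$) are linked to models of arithmetic by the
following notion.

\begin{defini}
Let $K$ be an ordered field. A discretely ordered subring $Z\subseteq K$
is an \emph{integer part} of $K$ if every $x\in K$ satisfies
$\fl{x}\leq x<\fl{x}+1$ for some, necessarily unique, $\fl{x}\in Z$.
\end{defini}

By \cite{MR} an integer part exists in any $RCF$, and by \cite{Sh} the
rings arising in this way are those whose non-negative elements satisfy
open induction. Asking for full Peano Arithmetic ($PA$) is much more
restrictive.

\begin{defini}
An \emph{$IPA$-$RCF$} is a non-Archimedean real closed field having an
integer part $Z$ with $Z^{\geq0}\models PA$.
\end{defini}

The purpose of this note is to simplify the proof of the main theorem of
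\cite{CDK}. Its terms are explained in Definitions \ref{lexp} and
\ref{expgroup}.

\begin{thm}[Carl, D'Aquino, Kuhlmann]\label{main}
Every $IPA$-$RCF$ $K$ admits left exponentiation, and its value group $G$
is an exponential group in $(\overline K,+,0,<)$, the additive group of
its residue field.
\end{thm}

The proof in \cite{CDK} extends $2^m$ to the divisible hull of $Z$ by
extracting roots, and chooses a basis of this hull inside $Z$. It then
verifies separately that a certain subspace and its exponential image are
complements. The assertion about $G$ is obtained by quoting
\cite[Proposition 1.22 and Corollary 1.23]{K}.

We need none of these steps. The function $x\mapsto2^{\fl{x}}$ turns sums
into products up to a factor $2$, and the natural valuation $v$ does not
see this factor. So
\[
h(x)=-v\bigl(2^{\fl{x}}\bigr)
\]
is a homomorphism defined on all of $K$. Lemma \ref{split}, applied to
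$h$, to $-v$ and to a residue map, then gives the whole theorem. The only
outside input is the existence of the function $2^m$ in a model of $PA$.

The closest earlier result is due to Marker, Schmerl and Steinhorn
\cite[Lemma 3.10]{MSS}. While studying $\omega_1$-like models, they used
powers of $2$ to identify the value group of the real closure of $Z$ with
$Z/\mathbb Z$. The arithmetical idea behind $h$ is theirs: $h$ is their
isomorphism, up to sign, composed with the floor function and read in an
arbitrary $K$. What we add is the short route from this idea to both parts
of Theorem \ref{main}. Further credits precede the proof in Section
\ref{proofsec}.

\section{Preliminaries on ordered groups and valuations}

\noindent
All groups are abelian and all orders are total. A map $p$ is
\emph{monotone} if $x\leq y$ implies $p(x)\leq p(y)$.

Let $H$ be a divisible ordered group. Write $x\ll y$ when $n|x|<|y|$ for
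every $n\in\N$. Two non-zero elements lie in the same \emph{Archimedean
class} when neither is $\ll$ the other. The \emph{rank} of $H$ is the set
of classes $[x]$, ordered by $[y]<[x]\iff x\ll y$. A subgroup is
\emph{Archimedean} if all its non-zero elements lie in one class. As in
\cite{CDK}, an \emph{Archimedean component} of $H$ is a maximal
Archimedean subgroup containing a given non-zero element.

For an ordered field $K$, the \emph{natural valuation} is $v(x)=[x]$, with
classes taken in $(K,+,<)$ and $v(0)=\infty$. The rule $v(x)+v(y)=v(xy)$
makes $G=v(K^\times)$ an ordered group, the \emph{value group}.

\medskip
\noindent\textbf{Notations.}
$R_v=\{x:v(x)\geq0\}$ is the ring of finite elements of $K$, and
$\mu_v=\{x:v(x)>0\}$ is its ideal of infinitesimals. The residue map
$R_v\to\overline K=R_v/\mu_v$ is monotone and is written
$x\mapsto\overline x$. The map $-v\colon K^{>0}\to G$ is a monotone
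surjective homomorphism, and its kernel is denoted by $\U$.

\medskip
We shall use the following standard piece of linear algebra.

\begin{lemma}\label{split}
Let $p\colon V\to W$ be a monotone surjective homomorphism of ordered
groups, with $V$ divisible. Let $C\subseteq V$ be a subgroup which is
maximal subject to $C\cap\ker p=\{0\}$ (one exists by Zorn's lemma). Then
$V=C\oplus\ker p$, and $p|_C\colon C\to W$ is an isomorphism of ordered
groups.
\end{lemma}

\begin{proof}
$V$ is a $\Q$-vector space, and $\ker p$ is a subspace because $W$ is
torsion free. The $\Q$-span of $C$ still meets $\ker p$ trivially, so $C$
is a subspace. If some $x\in V$ were outside $C+\ker p$, then $C+\Q x$
would contradict maximality. Hence $V=C\oplus\ker p$, and $p|_C$ is a
monotone bijective homomorphism.
\end{proof}

\section{Left exponentiation and the value group}\label{proofsec}

\noindent
The two conclusions of Theorem \ref{main} have the following meaning.

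\begin{defini}\label{lexp}
$K$ \emph{admits left exponentiation} if there are decompositions
$(K,+)=A\oplus R_v$ and $(K^{>0},\cdot)=B\times\U$ in which $A$ and $B$
are isomorphic as ordered groups.
\end{defini}

\begin{defini}\label{expgroup}
Let $D$ be an Archimedean ordered group. $G$ is an \emph{exponential group
in $D$} if its rank is order isomorphic to $G^{<0}$ and all its
Archimedean components are isomorphic to $D$ as ordered groups.
\end{defini}

Every $M\models PA$ carries a function $m\mapsto2^m$ from $M$ to
$M^{\geq1}$, defined by the usual recursion (see \cite[Chapter V.3]{HP}).
Two of its properties suffice for us:
\begin{enumerate}
\item[(E1)] $2^1=2$ and $2^{m+n}=2^m2^n$;
\item[(E2)] for each $z\geq1$ in $M$ there is $m\in M$ with
$2^m\leq z<2^{m+1}$.
\end{enumerate}
Both are proved by induction in $M$.

These properties are essentially Je\v r\'abek's axioms in
\cite[Definition 3.1]{J2}. Exponentials, and additive maps, are assembled
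from an integer and a fractional part in \cite[Lemma 1.3]{MSS},
\cite[Lemma 3.4]{J1} and \cite[Theorem 3.2]{J2}. Those constructions need
a map on the fractional parts, which we can discard because $h$ takes its
values in $G$. The description of left exponentials by isomorphisms
$A\cong G$, and the rank and components of $A$ found in Claim 3, belong to
S.~Kuhlmann's theory \cite[Chapter 1]{K}. We prove all that we use.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be an integer part of $K$ with $M=Z^{\geq0}\models PA$. By (E1),
setting $2^{m-n}=2^m/2^n$ for $m,n\in M$ defines a homomorphism
$Z\to K^{>0}$. It is monotone, since $2^m\geq1$ on $M$, and it has the
usual values on $\N$. Put
\[
h\colon K\to G,\qquad h(x)=-v\bigl(2^{\fl{x}}\bigr).
\]

\medskip
\noindent\emph{Claim 1: $h$ is a monotone surjective homomorphism with
kernel $R_v$.}

\noindent
As a composite of monotone maps, $h$ is monotone. It is additive because
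$\fl{x+y}-\fl{x}-\fl{y}\in\{0,1\}$ and $v(1)=v(2)=0$. So the kernel and the
image are determined by their non-negative elements.

If $0\leq x\leq n$ for some $n\in\N$, then $1\leq2^{\fl{x}}\leq2^n$, so
$h(x)=0$. If $x>n$ for all $n\in\N$, then $2^{\fl{x}}\geq2^n$ for all
$n\in\N$, so $h(x)>0$. Thus $\ker h=R_v$.

Any $g\geq0$ in $G$ equals $-v(y)$ for some $y\geq1$. Applying (E2) to
$\fl{y}$ gives $m\in M$ with $2^m\leq y<2^{m+1}$. Then
$h(m)=-v(2^m)=-v(y)=g$.

\medskip
\noindent\emph{Claim 2: $K$ admits left exponentiation.}

\noindent
The groups $(K,+)$ and $(K^{>0},\cdot)$ are divisible, the second because
$K$ is real closed. Lemma \ref{split}, applied to $h$ and to $-v$, gives
$K=A\oplus R_v$ and $K^{>0}=B\times\U$ with isomorphisms of ordered groups
\[
A\xrightarrow{\ \ h\ \ }G\xleftarrow{\ -v\ }B.
\]

\medskip
\noindent\emph{Claim 3: $G$ is an exponential group in
$(\overline K,+,0,<)$.}

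\noindent
Since $G\cong A$, we may compute the rank and the components in $A$.

The rank of $A$ is $v(A\setminus\{0\})$, and this is contained in $G^{<0}$
because $A\cap R_v=\{0\}$. Conversely, if $v(x)<0$, write $x=a+s$ with
$a\in A$ and $s\in R_v$; then $v(a)=v(x)$. So the rank is $G^{<0}$.

Now let $C$ be an Archimedean component of $A$, and take $0<a\in C$.
Consider the divisible group $V=A\cap aR_v$ and the monotone homomorphism
\[
p\colon V\to\overline K,\qquad p(x)=\overline{x/a}.
\]
It is onto. Indeed, given $r\in R_v$, write $ra=x+s$ with $x\in A$ and
$s\in R_v$. Since $v(a)<0$, we have $x/a-r=-s/a\in\mu_v$, so $x\in V$ and
$p(x)=\overline r$.

A subgroup of $A$ containing $a$ is Archimedean exactly when its non-zero
elements all have value $v(a)$, that is, when it lies in $V$ and meets
$\ker p$ trivially. So $C$ is maximal in the sense of Lemma \ref{split},
and $C\cong(\overline K,+,0,<)$.
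\end{proof}

\begin{rem}
1) Archimedean components are often defined as quotients rather than as
subgroups. In the notation of Claim 3 that quotient is $V/\ker p$, so this
version is proved as well.

\noindent
2) The divisible hull of $Z$ is introduced in \cite{CDK} because
$\mathbb Z$ is not a direct summand of $Z$. The obstacle does not arise
here, since $h$ is already defined on the divisible group $K$.
\end{rem}

The proof used $PA$ only through (E1) and (E2), and real closedness only
to obtain $B$. It therefore also establishes the following.

\begin{corollary}
Let $K$ be a non-Archimedean ordered field with an integer part $Z$, and
suppose that some function $m\mapsto2^m$ from $Z^{\geq0}$ to $Z^{\geq1}$
satisfies (E1) and (E2). Then the value group of $K$ is divisible and is
an exponential group in $(\overline K,+,0,<)$. If $(K^{>0},\cdot)$ is
divisible, then $K$ also admits left exponentiation.
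\end{corollary}

Models of $I\Delta_0+EXP$ (bounded induction with total exponentiation)
satisfy (E1) and (E2), see \cite[Chapter V.3]{HP}. So the corollary
includes the extensions of Theorem \ref{main} to this fragment and to root
closed fields that are noted in \cite{CDK}.

\end{document}
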